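\documentclass[12pt,a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{chernoff}{A Chernoff Bound}
\newtheorem*{entropybound}{An Entropy Bound}
\newtheorem*{claim}{Claim}

\renewcommand{\Pr}{\,\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}

\title{Short lists in bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suppose that each vertex on one side of a bipartite graph of maximum degree $\Delta$ has a list of $a$ colours, where $a\ge2$ is fixed. How long must the lists on the other side be to guarantee a proper list colouring? Alon, Cambie and Kang, and in a more general form Zhu, conjectured that $O(\Delta^{1/a}(\log\Delta)^{1-1/a})$ colours suffice, as they do for complete bipartite graphs.

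We disprove this for every $a\ge 2$, by a factor larger than any power of $\log\Delta$. There are graphs that need
\[
\Delta^{1/a}\exp\left(\Omega\left((\log\Delta)^{1-1/(\lfloor a/2\rfloor+1)}\right)\right)
\]
colours. Conversely, $\Delta^{1/a}\exp((\log n)^{1-1/a+o(1)})$ colours suffice for all graphs on $n$ vertices. For graphs of order polynomial in $\Delta$, the correction to $\Delta^{1/a}$ is therefore $\exp((\log\Delta)^{1-\Theta(1/a)})$. For $a=2$ we determine the threshold in terms of $\Delta$ and $n$ up to a polylogarithmic factor: it is $\min\{\Delta,\sqrt\Delta\cdot2^{\sqrt{\log_2 n}}\}$, where $\Delta$ now bounds the degrees on the side with the long lists.

We also solve the asymmetric list size problem of Alon, Cambie and Kang up to a constant factor in a wide range of unbalanced degrees. There the truth is their coupon collector bound, which can exceed the threshold of the complete bipartite graph by a polynomial factor.
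\end{abstract}

\section{Introduction}\label{sec:intro}

In list colouring, which goes back to Vizing~\cite{Viz76} and to Erd\H{o}s, Rubin and Taylor~\cite{ERT80}, each vertex $v$ of a graph has a list $L(v)$ of colours, and one seeks a proper colouring that gives every vertex a colour from its list. Let $G=(V{=}A\cup B,E)$ be a finite bipartite graph with parts $A$ and $B$. It is {\em $(k_A,k_B)$-choosable} if such a colouring exists whenever the lists in $A$ have size at least $k_A$ and those in $B$ have size at least $k_B$. We write $\Delta_A$ and $\Delta_B$ for upper bounds on the degrees in $A$ and in $B$. Throughout, $\log$ is to base $2$ and $\ln$ is the natural logarithm.

Alon and Krivelevich~\cite{AlKr98} conjectured in 1998 that lists of size $O(\log\Delta)$ on both sides suffice when $\Delta_A=\Delta_B=\Delta$. Alon, Cambie and Kang~\cite{ACK21} posed the wider problem of finding, for given $\Delta_A$ and $\Delta_B$, the optimal pairs $(k_A,k_B)$ that guarantee choosability. They proposed that complete bipartite graphs are close to the worst case. Parts~\ref{itm:crossed} and~\ref{itm:equal} below are from their Conjecture~7, and part~\ref{itm:zhu} is the first assertion of a conjecture of Zhu~\cite{Zhu20}.

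\begin{conjecture}[\cite{ACK21,Zhu20}]\label{conj:main}
There are an absolute constant $C$ and constants $C(k_A)$ such that, for $\Delta_A,\Delta_B\ge2$, each of the following conditions guarantees $(k_A,k_B)$-choosability.
\begin{enumerate}
\item\label{itm:crossed} $k_A\ge C\log\Delta_B$ and $k_B\ge C\log\Delta_A$.
\item\label{itm:equal} $\Delta_A=\Delta_B=\Delta$ and $k_B\ge C\Delta^{1/k_A}(\log\Delta)^{1-1/k_A}$.
\item\label{itm:zhu} $k_B\ge C(k_A)\Delta_B^{1/k_A}(\log\Delta_A)^{1-1/k_A}$.
\end{enumerate}
\end{conjecture}

\noindent
For complete bipartite graphs, the first two parts were proved in~\cite{ACK21}. Zhu~\cite{Zhu20} proved the third for these graphs, and showed that it is sharp up to the value of $C(k_A)$. For general graphs, the following much weaker condition was obtained in~\cite[Theorem~4]{ACK21} through the coupon collector problem. We have exchanged the names of the parts.

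\begin{theorem}[\cite{ACK21}]\label{thm:ACK}
If $k_A\le\Delta_A$, $k_B\le\Delta_B$ and
\[
e(\Delta_B(\Delta_A-1)+1)\left(1-(1-1/k_A)^{\Delta_B\min\{1,k_A/k_B\}}\right)^{k_B}\le1,
\]
then every bipartite graph with degree bounds $\Delta_A$ and $\Delta_B$ is $(k_A,k_B)$-choosable.
\end{theorem}

\noindent
For fixed $k_A$ and equal degrees this asks for $k_B$ of order $\Delta/\log\Delta$. Bradshaw, Mohar and Stacho~\cite{BMS24} later refined the method for equal list sizes.

Very recently Yu and Yu~\cite{YuYu26} disproved the Alon--Krivelevich conjecture, with graphs that need lists of size $\Omega((\log\Delta)^2/(\log\log\Delta)^3)$. So parts~\ref{itm:crossed} and~\ref{itm:equal}, each of which contains that conjecture, cannot hold in full. Their examples have long lists on both sides, however, and miss the conjectured bounds by less than one logarithmic factor. This leaves open the case of bounded $k_A$, which is the setting of part~\ref{itm:zhu}. It also leaves open the underlying principle, since complete bipartite graphs might still give the right answer up to polylogarithmic factors.

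We show that the principle fails for every fixed $k_A\ge2$, and we estimate by how much. Let $k_a(\Delta,n)$ be the least $k$ such that every bipartite graph with $|B|\le n$, and with all degrees in $B$ at most $\Delta$, is $(a,k)$-choosable. The degrees in $A$ are then at most $n$. In particular, a lower bound on $k_a(\Delta,\Delta)$ is witnessed by a graph of maximum degree at most $\Delta$. Here is our first main result.

\begin{theorem}\label{thm:lower}
Fix $a\ge2$ and let $j=\lfloor a/2\rfloor$. As $\Delta\to\infty$,
\[
k_a(\Delta,\Delta)\ge\Delta^{1/a}\cdot2^{(1/a-o(1))(\log\Delta)^{1-1/(j+1)}}.
\]
\end{theorem}

\noindent
Hence parts~\ref{itm:equal} and~\ref{itm:zhu} of Conjecture~\ref{conj:main} are false for each fixed $k_A\ge2$, and no additional power of $\log\Delta$ repairs them. The graphs, described in Section~\ref{sec:digraphs}, are explicit and have order polynomial in $\Delta$. A colouring of one of them would yield a small digraph without short cycles in which every small set of vertices has a common in-neighbour. For $a=2$ this is Sch\"utte's problem on tournaments, studied by Erd\H{o}s~\cite{Erd63}.

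Our second main result, proved in Section~\ref{sec:sampling}, shows that the correction factor in Theorem~\ref{thm:lower} has the right form for graphs of this order.

\begin{theorem}\label{thm:upper}
For each $a\ge2$ there is a constant $C_a$ such that, for all $\Delta\ge1$ and $n\ge4$,
\[
k_a(\Delta,n)\le\Delta^{1/a}\cdot2^{C_a(\log n)^{1-1/a}(\log\log n)^{1/a}}.
\]
\end{theorem}

\noindent
Thus, if $\Delta\le n\le\Delta^{O(1)}$ and we write $k_a(\Delta,n)=\Delta^{1/a}2^{(\log\Delta)^{\gamma}}$, then
\[
1-\frac{1}{\lfloor a/2\rfloor+1}-o(1)\le\gamma\le1-\frac1a+o(1).
\]
The two sides agree for $a=2$. In that case we find the leading constant in the exponent too, over the whole range of $\Delta$ and $n$. The proof is in Section~\ref{sec:two}.

\begin{theorem}\label{thm:two}
Let $\Delta,n\ge4$ and $\sigma=\min\{\sqrt{\log n},\frac12\log\Delta\}$. Then
\[
\frac{1}{200\sigma}\,2^\sigma\sqrt\Delta\le k_2(\Delta,n)\le200\sigma^{3/2}\,2^\sigma\sqrt\Delta.
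\]
\end{theorem}

\noindent
For example, $k_2(\Delta,\Delta)$ is within a polylogarithmic factor of $\sqrt\Delta\cdot2^{\sqrt{\log\Delta}}$, whereas the threshold for $K_{\Delta,\Delta}$ has order $\sqrt{\Delta\log\Delta}$.

The departure from the complete case is greatest when the degrees are unbalanced. Once $\Delta_A$ is quasi-polynomial in $\Delta_B$, it is Theorem~\ref{thm:ACK} that gives the true order of magnitude. The next result, proved in Section~\ref{sec:coupon}, puts no restriction on the number of vertices.

\begin{theorem}\label{thm:coupon}
Let $\Delta_B\to\infty$, $2\le a\le\Delta_B^{1/4}$ and $\Delta_A\ge\exp(a^2\ln^2\Delta_B)$. Let $k^*$ be the least $k$ such that every bipartite graph with degree bounds $\Delta_A$ and $\Delta_B$ is $(a,k)$-choosable. Then
\[
k^*\ge(1-o(1))\frac{\Delta_B}{a\ln\Delta_B}.
\]
If moreover $a$ and $\eps>0$ are fixed and $\Delta_A\le\exp(\Delta_B^{1-\eps})$, then $k^*=\Theta(\Delta_B/\log\Delta_B)$.
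\end{theorem}

\noindent
At the lower end of this range, for fixed $a$, the complete bipartite graph needs only $O(\Delta_B^{1/a}\log^2\Delta_B)$ colours by Zhu's theorem.

Behind part~\ref{itm:crossed} of Conjecture~\ref{conj:main} lies the question, raised in~\cite{ACK21}, of which functions $g$ make the conditions $k_A\ge g(\Delta_B)$ and $k_B\ge g(\Delta_A)$ sufficient. Theorem~\ref{thm:coupon} excludes all polylogarithmic ones.

\begin{corollary}\label{cor:crossed}
There is no constant $C$ for which $k_A\ge(\log\Delta_B)^C$ and $k_B\ge(\log\Delta_A)^C$ guarantee $(k_A,k_B)$-choosability for all large $\Delta_A$ and $\Delta_B$.
\end{corollary}

\begin{proof}
We may assume $C\ge1$. Take $a=\lceil(\log\Delta_B)^C\rceil$ and $\Delta_A=\lceil\exp(a^2\ln^2\Delta_B)\rceil$ in Theorem~\ref{thm:coupon}. Then $k^*\ge\Delta_B^{1-o(1)}$, while $(\log\Delta_A)^C$ is polylogarithmic in $\Delta_B$.
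\end{proof}

In Section~\ref{sec:coupon} we also show that part~\ref{itm:equal} of Conjecture~\ref{conj:main} fails for all $k_A$ from $2$ up to order $\log\Delta/(\log\log\Delta)^2$ (Corollary~\ref{cor:range}).

\subsection*{Preliminaries}

Besides Brouwer's fixed point theorem, we need two standard estimates, cf.~\cite{AlSp16}. The second follows by conditioning on whether $Y\in\Omega'$. Here $H$ is the entropy in bits.

\begin{chernoff}
A binomial random variable $X$ with mean $\mu$ has $\Pr(X<\mu/2)\le e^{-\mu/8}$.
\end{chernoff}

\begin{entropybound}
If $Y$ takes values in a finite set $\Omega$, and $\Omega'\subseteq\Omega$ satisfies $\Pr(Y\notin\Omega')\le\eps<1$, then $H(Y)\le1+\log|\Omega'|+\eps\log|\Omega|$.
\end{entropybound}

We also use one of Zhu's amplification procedures, which raises the degrees in $B$ without changing $|B|$. We recall the short proof.

\begin{lemma}[\cite{Zhu20}]\label{lem:amplify}
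If $k$ and $\Delta_0\le\Delta$ are positive integers with $k_a(\Delta_0,n)>k$, then
\[
k_a(\Delta,n)>\frac k2\left(\frac{\Delta}{\Delta_0}\right)^{1/a}.
\]
\end{lemma}

\begin{proof}
Take a graph and lists that witness $k_a(\Delta_0,n)>k$, and let $r=\lfloor(\Delta/\Delta_0)^{1/a}\rfloor$. Split each colour into $r$ shades. Give each vertex of $B$ all shades of its colours. Replace each vertex of $A$ by $r^a$ copies, one for each way to choose a shade of each of its $a$ colours. The degrees in $B$ are now at most $r^a\Delta_0\le\Delta$.

Colour $B$ from the new lists. If shades are ignored, some original vertex of $A$ sees all of its colours on its neighbours. The copy with the corresponding shades then has no available colour. So $k_a(\Delta,n)>rk$, and $r\ge\frac12(\Delta/\Delta_0)^{1/a}$.
\end{proof}

\section{A necessary condition via dominated digraphs}\label{sec:digraphs}

In this section, we prove Theorem~\ref{thm:lower}. A {\em dominator} of a set $X$ of vertices in a digraph is a vertex with an arc to every member of $X$. A nonempty digraph is {\em $t$-dominated} if every set of at most $t$ vertices has a dominator. Cycles and walks are always directed, and a loop is a cycle of length $1$.

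Given a family $\cR$ of subsets of $[m]$, let $G(m,a,\cR)$ be the bipartite graph with $A=\binom{[m]}{a}$ and $B=\cR$, in which $S\in A$ is adjacent to $R\in B$ if $S\cap R\ne\emptyset$. Its {\em standard lists} are
\[
L(S)=S\quad\text{and}\quad L(R)=[m]\setminus R.
\]
The degree of $R$ is at most $|R|m^{a-1}$. So when $R$ is small, it is adjacent to only a small fraction of $A$.

\begin{lemma}\label{lem:digraph}
If $G(m,a,\cR)$ has a proper colouring from its standard lists, then there is a loopless digraph $D$ on $[m]$ such that
\begin{enumerate}
\item\label{itm:dom} every $R\in\cR$ has a dominator in $D$, and
\item\label{itm:sink} every $a$-set $S\subseteq[m]$ contains a vertex with no out-neighbour in $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $R\in\cR$, put an arc from the colour of $R$ to every element of $R$. This creates no loop, since the colour of $R$ is not in $R$, and~\ref{itm:dom} holds. If $c$ has an out-neighbour in an $a$-set $S$, then $c$ is the colour of some $R$ that meets $S$, that is, of a neighbour of $S$. Hence the colour of the vertex $S$ has no out-neighbour in $S$.
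\end{proof}

The next lemma combines two familiar arguments. One is the greedy bound of Erd\H{o}s~\cite{Erd63} for tournaments. The other is the passage to a power of a digraph, which Anbalagan, Huang, Lovett, Norin, Vetta and Wu~\cite{AHLNVW15} used to trade girth for domination. A set $X$ in a tournament is {\em dominating} if every vertex outside $X$ is beaten by a member of $X$. Such a set has no dominator.

\begin{lemma}\label{lem:cycle}
Let $t,j\ge1$. Every $t$-dominated digraph on at most $2^{t^j}$ vertices has a cycle of length at most $2j$.
\end{lemma}

\begin{proof}
Suppose that $D$ is a counterexample. Let $D^i$ have an arc from $u$ to $v$ whenever $D$ has a walk of length exactly $i$ from $u$ to $v$. Then $D^i$ is $t^i$-dominated, by induction on $i$: split a given set into at most $t$ parts of size at most $t^{i-1}$, take a dominator of each in $D^{i-1}$, and take a dominator of those vertices in $D$.

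Since $D$ has no closed walk of length $j$ or $2j$, the digraph $D^j$ has no loops and no cycles of length $2$. So it extends to a tournament, which is again $t^j$-dominated. Among any $u\ge1$ vertices of a tournament, one beats at least half of the others. Selecting it, and deleting it together with those it beats, leaves $u'$ vertices with $u'+1\le(u+1)/2$. Starting from at most $2^{t^j}$ vertices, nothing is left after at most $t^j$ steps. The selected vertices form a dominating set of size at most $t^j$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:explicit}
Let $a\ge2$, $j=\lfloor a/2\rfloor$ and $a\le t<m\le2^{t^j}$. Then $G(m,a,\binom{[m]}{t})$ has no proper colouring from its standard lists.
\end{proposition}

\begin{proof}
Otherwise Lemma~\ref{lem:digraph} gives a loopless $t$-dominated digraph $D$ on $[m]$. By Lemma~\ref{lem:cycle} it has a cycle of length at most $2j\le a$. Let $S$ be the vertex set of this cycle, so that every vertex of $S$ has an out-neighbour in $S$. As long as $|S|<a$, add a dominator of $S$ to $S$. One exists as $a\le t$, and it lies outside $S$ as $D$ has no loops. We arrive at an $a$-set in which every vertex has an out-neighbour, contrary to Lemma~\ref{lem:digraph}.
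\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $t=\lfloor(\log\Delta)^{1/(j+1)}\rfloor$ and $m=2^{t^j}$, with $\Delta$ large enough that $t\ge a$. The graph in Proposition~\ref{prop:explicit} has $|B|\le m^t\le\Delta$. Its degrees in $B$ are at most $\Delta_0=tm^{a-1}\le m^t\le\Delta$, and its lists in $B$ have size $m-t\ge m/2$. By Lemma~\ref{lem:amplify},
\[
k_a(\Delta,\Delta)>\frac m4\left(\frac{\Delta}{tm^{a-1}}\right)^{1/a}=\frac14\,\Delta^{1/a}\,2^{(t^j-\log t)/a}.
\]
The result follows since $t^j\sim(\log\Delta)^{j/(j+1)}$.
\end{proof}

\section{Sharpness of the coupon collector bound}\label{sec:coupon}

In this section, we prove Theorem~\ref{thm:coupon}. The construction is a sparser relative of the previous one. A vertex of $B$ now specifies all but one of the colours in the list of each of its neighbours.

\begin{proposition}\label{prop:blocks}
Let $a\ge2$, $h\ge a-1$, $\ell\ge1$ and $m>h\ell$ be integers with $m\left(\frac{a-1}{h+1}\right)^\ell<1$. Then
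\[
k_a\left(\ell\binom{h}{a-1}m,\;m^{h\ell}\right)>m-h\ell.
\]
\end{proposition}

\begin{proof}
Let $A=\binom{[m]}{a}$, with $L(S)=S$. Let $B$ consist of all sequences $(X_1,\dots,X_\ell)$ of $h$-subsets of $[m]$. Give such a sequence the list $[m]\setminus\bigcup_iX_i$, and join it to $S\in A$ if $|S\cap X_i|=a-1$ for some $i$. Then $|B|\le m^{h\ell}$, and the degrees in $B$ are at most $\ell\binom{h}{a-1}m$.

Fix any colouring $f$ of $A$ from its lists. Say that a set $X$ {\em blocks} a colour $c$ if either $c\in X$, or $c=f(S)$ for some $S\in A$ with $S\setminus\{c\}\subseteq X$. A sequence containing $X$ cannot be given a colour that $X$ blocks.

\begin{claim}
For every $U\subseteq[m]$, some $h$-set blocks all but at most $\frac{a-1}{h+1}|U|$ colours of $U$.
\end{claim}

\begin{proof}
Write $u=|U|$. If $u\le h$, take an $h$-set containing $U$. Otherwise consider an $(h+1)$-set $Y\subseteq U$. There are at most $a-1$ colours $c\in Y$ that are not blocked by $Y\setminus\{c\}$. Indeed, if $S$ were a set of $a$ such colours, then $f(S)$ would be blocked. So, on average over the $h$-sets $X\subseteq U$, the number of colours of $U$ not blocked by $X$ is at most
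\[
(a-1)\binom{u}{h+1}\bigg/\binom uh=\frac{(a-1)(u-h)}{h+1}.\qedhere
\]
\end{proof}

Apply the claim $\ell$ times, each time to the set of colours not yet blocked. As $m\left(\frac{a-1}{h+1}\right)^\ell<1$, the resulting sequence blocks every colour. Hence $f$ does not extend to $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coupon}]
Take $h=a-1$, $\ell=\lceil a\ln\Delta_B\rceil$ and $m=\lfloor\Delta_B/\ell\rfloor$. Since $a\le\Delta_B^{1/4}$, we have $h\ell=o(m)$. Also $m(1-1/a)^\ell<me^{-\ell/a}\le1$ and $\ell m\le\Delta_B$. Finally $h\ell\le(a-1)(a\ln\Delta_B+1)\le a^2\ln\Delta_B$, so $m^{h\ell}\le\Delta_A$. Proposition~\ref{prop:blocks} gives
\[
k^*\ge k_a(\Delta_B,\Delta_A)>m-h\ell=(1-o(1))\frac{\Delta_B}{a\ln\Delta_B}.
\]

For the upper bound, let $k_B=\lceil4\Delta_B/(\eps\log\Delta_B)\rceil$, so that $a\le k_B\le\Delta_B$ for large $\Delta_B$. As $(1-1/a)^a\ge1/4$, we have $(1-1/a)^{a\Delta_B/k_B}\ge\Delta_B^{-\eps/2}$. The expression in Theorem~\ref{thm:ACK} is then at most
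\[
e\Delta_B\exp\left(\Delta_B^{1-\eps}-k_B\Delta_B^{-\eps/2}\right),
\]
which tends to $0$. So $k^*\le k_B$.
\end{proof}

Larger blocks give counterexamples with equal degrees and growing $k_A$.

\begin{corollary}\label{cor:range}
For all large $\Delta$ and all $2\le a\le\log\Delta/(200(\log\log\Delta)^2)$, we have $k_a(\Delta,\Delta)>\Delta^{1/a}\log^2\Delta$.
\end{corollary}

\begin{proof}
Let $\lambda=\lfloor\sqrt{(\log\Delta)/(4a)}\rfloor$, and take $m=2^\lambda$, $\ell=\lambda+1$ and $h=2a-3$, so that $\frac{a-1}{h+1}=\frac12$. For large $\Delta$ we have $\frac12\log^7\Delta\le m\le2^{\sqrt{\log\Delta}}$ and $\ell\le\log\Delta$. It follows that $h\ell\le m/2$ and $\ell4^am\le\Delta$. Moreover $m^{h\ell}\le2^{4a\lambda^2}\le\Delta$. Proposition~\ref{prop:blocks} gives $k_a(\ell4^am,\Delta)>m/2$, and then Lemma~\ref{lem:amplify} gives
\[
k_a(\Delta,\Delta)>\frac m{16}\left(\frac{\Delta}{\ell m}\right)^{1/a}\ge\frac{\Delta^{1/a}}{16}\sqrt{\frac m\ell}\ge\Delta^{1/a}\log^2\Delta.\qedhere
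\]
\end{proof}

\section{A sufficient condition via sampling}\label{sec:sampling}

In this section, we prove Theorem~\ref{thm:upper}. As in the treatment of the complete case in~\cite{ACK21,Zhu20}, we reserve a sparse random set $T$ of colours for $B$. The difficulty lies with the vertices of $A$ whose lists fall inside $T$, since each of them has to use a reserved colour. We let a dominated digraph make these choices.

The first lemma says that a vertex of $B$ is very likely to have many reserved colours, each of which is threatened only through a small set of other colours. In the applications, $\cH$ is the family of lists of the neighbours of that vertex.

\begin{lemma}\label{lem:sample}
Let $a\ge2$ and $h\ge1$. Let $L$ be a set of $k$ colours, let $\cH$ be a family of at most $\Delta$ sets of $a$ colours, and let $0<\mu\le k/2$. Put each colour in $T$ independently with probability $p=\mu/\lceil k/2\rceil$, and set
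\[
q=\frac{2a\Delta(2\mu)^{a-1}}{k^a}.
\]
With probability at least $1-e^{-\mu/8}-4q^h$, there are a set $I\subseteq L\cap T$ with $|I|\ge\mu/(8ah)$ and sets $X_c\subseteq T\setminus I$, for $c\in I$, such that $|X_c|\le(a-1)(h-1)$ and every $S\in\cH$ with $c\in S\subseteq T$ meets $X_c$.
\end{lemma}

\begin{proof}
Let $d=2a\Delta/k$. Fewer than $k/2$ colours lie in more than $d$ members of $\cH$. Fix a set $W\subseteq L$ of $\lceil k/2\rceil$ colours that lie in at most $d$ members each. By the Chernoff bound, $|W\cap T|\ge\mu/2$ except with probability at most $e^{-\mu/8}$.

The {\em link} of $c$ is the family $\{S\setminus\{c\}:c\in S\in\cH\}$. Call $c\in W\cap T$ {\em bad} if $T$ contains $h$ pairwise disjoint members of its link. As $dp^{a-1}\le q$, the expected number of bad colours is at most $\mu q^h$. By Markov's inequality there are fewer than $\mu/4$ of them, except with probability at most $4q^h$.

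Suppose that neither exception occurs. Then at least $\mu/4$ colours $c\in W\cap T$ are not bad. For each of these, take a maximal family of disjoint members of its link inside $T$, and let $X_c$ be their union. Then $c\notin X_c$, $|X_c|\le(a-1)(h-1)$, and $X_c$ meets every member of the link inside $T$. Form a graph on these colours by joining $c$ and $c'$ if $c'\in X_c$ or $c\in X_{c'}$. Its average degree is at most $2(a-1)(h-1)\le2ah-1$. By Tur\'an's theorem it has an independent set $I$ of size at least $\mu/(8ah)$.
\end{proof}

We also need a converse to Lemma~\ref{lem:cycle}. That finite $t$-dominated digraphs of arbitrarily large girth exist was proved in~\cite{AHLNVW15}, using additive number theory. We require a bound on their order, and give a direct derivation of one in the appendix.

\begin{lemma}\label{lem:exists}
For all $a,t\ge2$ there is a $t$-dominated digraph on at most $(3t^a)^{2t^{a-1}}$ vertices that has no cycle of length at most $a$.
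\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $h=\lceil(\log n/\log\log n)^{1/a}\rceil$ and $t=ah$. Let $D$ be the digraph of Lemma~\ref{lem:exists}, with $M$ vertices, and set
\[
\mu=8tM\ln(4n)\quad\text{and}\quad k=\left\lceil4\mu\,\Delta^{1/a}(16n)^{1/h}\right\rceil.
\]
For fixed $a$, both $\log M=O(t^{a-1}\log t)$ and $(\log n)/h$ are $O((\log n)^{1-1/a}(\log\log n)^{1/a})$. So $k$ is within the claimed bound. Consider a graph with $|B|\le n$ and degrees in $B$ at most $\Delta$, with lists of size $a$ in $A$ and of size $k$ in $B$.

Choose $T$ as in Lemma~\ref{lem:sample}, and then choose a uniformly random map $\varphi:T\to V(D)$. Colour a vertex of $A$ with list $S$ as follows. If $S\not\subseteq T$, use a colour outside $T$. If $S\subseteq T$, use a colour $c\in S$ such that $\varphi(c)$ has no out-neighbour in $\varphi(S)$. There is one, for otherwise $\varphi(S)$ would contain a cycle of length at most $a$.

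Fix $w\in B$, and apply Lemma~\ref{lem:sample} to $L(w)$ and the lists of the neighbours of $w$. Our choice of $k$ gives $\mu\le k/2$ and $q\le(16n)^{-1/h}$. So the sets $I$ and $X_c$ exist except with probability at most $1/(4n)+1/(4n)$. Suppose that they do, and fix them as a function of $T$.

If $c\in I$ and $\varphi(c)$ is a dominator of $\varphi(X_c)$, then no neighbour of $w$ has colour $c$. Indeed, the list $S$ of such a neighbour would lie inside $T$, so it would meet $X_c$, and $\varphi(c)$ would have an out-neighbour in $\varphi(S)$. Now condition on the values of $\varphi$ outside $I$. These determine all the sets $\varphi(X_c)$, and each of them has a dominator since $|X_c|\le t$. The events that $\varphi(c)$ is such a dominator are independent for $c\in I$, and each has probability at least $1/M$. So they all fail with probability at most $e^{-|I|/M}\le1/(4n)$.

Thus $w$ has no available colour with probability at most $3/(4n)$. By a union bound, some outcome leaves a colour available at every vertex of $B$.
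\end{proof}

\section{Asymptotic sharpness for lists of size two}\label{sec:two}

In this section, we prove Theorem~\ref{thm:two}. For the upper bound, a random tournament takes the place of the digraph $D$.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:two}]
Greedy colouring gives $k_2(\Delta,n)\le\Delta+1$, which suffices if $\sigma=\frac12\log\Delta$. So assume $\sigma=\sqrt{\log n}$ and let $s=\lceil\sigma\rceil\ge2$. Then $n\le2^{s^2}$. Set
\[
\mu=12s^32^s\quad\text{and}\quad k=\left\lceil20s^{3/2}2^s\sqrt\Delta\right\rceil.
\]
Since $s\le\sigma+1\le2\sigma$, we have $k\le200\sigma^{3/2}2^\sigma\sqrt\Delta$. We show that lists of size $k$ in $B$ suffice, and may assume $k\le\Delta$. Note that $k^2\ge32\Delta\mu2^s$. This gives $\mu\le k/2$, and also $q=8\Delta\mu/k^2\le2^{-s-2}$ in Lemma~\ref{lem:sample}.

Choose $T$ as in that lemma, and then a uniformly random tournament on $T$. A vertex of $A$ takes a colour outside $T$ if it has one, and otherwise takes the loser of its two colours. Fix $w\in B$ and apply Lemma~\ref{lem:sample} with $h=s$. A colour $c\in I$ is available at $w$ if it beats every member of $X_c$, which has probability at least $2^{-(s-1)}$. As the sets $X_c$ avoid $I$, these events concern disjoint sets of pairs, and so they are independent. Since $|I|\ge\mu/(16s)$, the probability that $w$ has no available colour is at most
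\[
e^{-\mu/8}+4q^s+\exp\left(-\frac{\mu}{16s}2^{-(s-1)}\right)\le2e^{-3s^2/2}+\frac14\cdot2^{-s^2}<\frac1n.
\]
A union bound over $B$ finishes the proof.
\end{proof}

For the lower bound, we do not need all the sets $R$ used in Proposition~\ref{prop:explicit}, but only enough of them to include a dominating set of every tournament on $[m]$. That proposition uses about $2^{\log^2m}$ sets. We reduce the exponent by a factor of four, by showing that every tournament has many small dominating sets. We find them through a fixed point argument. The idea of letting Brouwer's theorem choose a distribution on the colours is taken from Yu and Yu~\cite{YuYu26}, although the map here is different.

\begin{lemma}\label{lem:entropy}
Let $\lambda\ge4$ be an integer, $m=2^\lambda$ and $\Lambda=\frac12(\lambda+\log\lambda+3)$. For every tournament on $[m]$ there is an integer $1\le t\le2\lambda$ such that the entries of a uniformly random element of $[m]^t$ form a dominating set with probability at least $2^{-\Lambda^2}$.
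\end{lemma}

\begin{proof}
For a probability vector $x$ on $[m]$ and a real $\tau\in[1,2\lambda]$, define
\[
\beta_c(x)=\frac{x_c}{2}+\sum_{c'\,:\,c\text{ beats }c'}x_{c'}\quad\text{and}\quad Z(x,\tau)=\sum_{c\in[m]}\beta_c(x)^\tau.
\]
Every pair has exactly one winner, so
\begin{equation}\label{eqn:half}
\sum_cx_c\beta_c(x)=\frac12.
\end{equation}
In particular $Z(x,\tau)>0$ and $Z(x,1)\ge1/2$. Send $(x,\tau)$ to $(x',\tau')$, where $x'_c=\beta_c(x)^\tau/Z(x,\tau)$, and $\tau'$ is the point of $[1,2\lambda]$ nearest to $\tau+Z(x,\tau)-1/\lambda$. This is a continuous map from a compact convex set to itself, so it has a fixed point $(x,\tau)$. Write $\beta_c$ and $Z$ for the values there.

We have $\tau>1$, because $Z(x,1)>1/\lambda$. Hence $Z\ge1/\lambda$, for otherwise $\tau'<\tau$. Since $x_c=\beta_c^\tau/Z$, Jensen's inequality and~\eqref{eqn:half} give
\begin{equation}\label{eqn:entropy}
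H(x)=\log Z-\tau\sum_{c\,:\,x_c>0}x_c\log\beta_c\ge\tau-\log\lambda.
\end{equation}
As $H(x)\le\lambda$, it follows that $\tau<2\lambda$. Therefore $Z=1/\lambda$, for otherwise $\tau'>\tau$.

Let $t=\lceil\tau\rceil$, and let $Y\in[m]^t$ have independent entries with law $x$. Its entries fail to form a dominating set only if some vertex beats all of them. This has probability at most $\sum_c\beta_c^t\le Z=1/\lambda$. Let $N$ be the number of elements of $[m]^t$ whose entries form a dominating set. By~\eqref{eqn:entropy} and the entropy bound,
\[
t(t-1-\log\lambda)\le H(Y)\le1+\log N+t.
\]
So $\log N\ge t^2-t(3+\log\lambda)$, and $\log(N/m^t)\ge t^2-2\Lambda t\ge-\Lambda^2$.
\end{proof}

\begin{proposition}\label{prop:family}
With $\lambda$, $m$ and $\Lambda$ as in Lemma~\ref{lem:entropy}, we have $k_2(2\lambda m,n)>m/2$ whenever $n\ge2^{(\Lambda+2)^2}$.
\end{proposition}

\begin{proof}
For each $1\le t\le2\lambda$, sample $\lceil m^22^{\Lambda^2}\rceil$ elements of $[m]^t$ uniformly and independently. Let $\cR$ be the family of their sets of entries. By Lemma~\ref{lem:entropy}, a given tournament has no dominating set in $\cR$ with probability at most $e^{-m^2}$. There are fewer than $2^{m^2}$ tournaments on $[m]$, so we can fix $\cR$ containing a dominating set of every one of them. Moreover
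\[
|\cR|\le4\lambda m^22^{\Lambda^2}=2^{\Lambda^2+2\lambda+\log\lambda+2}\le2^{(\Lambda+2)^2}\le n.
\]

In $G(m,2,\cR)$ the degrees in $B$ are at most $2\lambda m$, and the standard lists in $B$ have size at least $m-2\lambda\ge m/2$. Suppose that there is a proper colouring from these lists. The digraph of Lemma~\ref{lem:digraph} then has no loops and no cycles of length $2$, so it extends to a tournament. In that tournament every member of $\cR$ has a dominator, and so none is dominating. This contradicts the choice of $\cR$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:two}]
A path with lists $\{1\}$, $\{1,2\}$, $\{2\}$ shows that $k_2(1,2)>1$. By Lemma~\ref{lem:amplify}, $k_2(\Delta,n)>\sqrt\Delta/2$. This suffices when $1\le\sigma\le8$, as then $2^\sigma\le100\sigma$.

For $\sigma>8$, let $\lambda=\lfloor2\sigma-\log\sigma-8\rfloor$ and $m=2^\lambda$. Then $4\le\lambda\le2\sigma$ and
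\[
\frac{4^\sigma}{512\sigma}\le m\le\frac{4^\sigma}{256\sigma}.
\]
We have $\Lambda+2=\frac12(\lambda+\log\lambda+7)\le\sigma\le\sqrt{\log n}$ and $2\lambda m\le4^\sigma\le\Delta$. Proposition~\ref{prop:family} and Lemma~\ref{lem:amplify} now give
\[
k_2(\Delta,n)>\frac m4\sqrt{\frac{\Delta}{2\lambda m}}=\sqrt{\frac{\Delta m}{32\lambda}}\ge\frac{2^\sigma\sqrt\Delta}{200\sigma}.\qedhere
\]
\end{proof}

\section{Conclusion}

With short lists on one side, complete bipartite graphs are far from the hardest to colour. In a complete graph, all vertices of $B$ face the same constraints. In our graphs, each vertex of $B$ spends its degree on a few colours, and however $A$ is coloured, some vertex has picked colours that leave it with no choice. We have measured this effect up to a polylogarithmic factor for $k_A=2$, and up to a constant factor in the range of Theorem~\ref{thm:coupon}.

Two questions remain. First, the upper bounds in Theorems~\ref{thm:upper} and~\ref{thm:two} depend on the number of vertices, and we have not proved them with $\Delta_A$ in place of $n$. Is every bipartite graph of maximum degree $\Delta$ in fact $(2,\sqrt\Delta\cdot2^{O(\sqrt{\log\Delta})})$-choosable? The example of Yu and Yu shows that, for long lists, graphs of superpolynomial order can be harder than all graphs of polynomial order.

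Second, for $a\ge3$ the exponents in Theorems~\ref{thm:lower} and~\ref{thm:upper} differ. The difference comes entirely from the gap between Lemmas~\ref{lem:cycle} and~\ref{lem:exists}. If the least order of a $t$-dominated digraph with no cycle of length at most $a$ is $\exp(t^{\alpha+o(1)})$, then our proofs give
\[
k_a(\Delta,\Delta)=\Delta^{1/a}\exp\left((\log\Delta)^{\alpha/(\alpha+1)+o(1)}\right).
\]
The first open case is that of digraphs with no cycle of length at most three, where the two lemmas allow any $\alpha$ between $1$ and $2$.

\appendix

\section{Dominated digraphs without short cycles}

Each vertex in the following construction carries a label, together with a record of the labels that may be reached from it in up to $a-1$ steps.

\begin{proof}[Proof of Lemma~\ref{lem:exists}]
Let $N=2t^a$. The vertices are the sequences $v=(S_0(v),\dots,S_{a-1}(v))$ of subsets of $[N]$ with $|S_0(v)|=1$ and $|S_i(v)|\le t^i$ for all $i$. Their number is at most
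\[
(N+1)^{1+t+\dots+t^{a-1}}\le(3t^a)^{2t^{a-1}}.
\]
Put an arc from $u$ to $v$ if
\begin{enumerate}
\item\label{itm:record} $S_i(v)\subseteq S_{i+1}(u)$ for all $0\le i\le a-2$, and
\item\label{itm:fresh} $S_0(u)\cap S_i(v)=\emptyset$ for all $0\le i\le a-1$.
\end{enumerate}

Suppose that $u_0,u_1,\dots,u_\ell=u_0$ is a cycle with $1\le\ell\le a$. Repeated use of~\ref{itm:record} gives $S_0(u_0)=S_0(u_\ell)\subseteq S_{\ell-1}(u_1)$. This contradicts~\ref{itm:fresh} for the arc from $u_0$ to $u_1$.

Now let $X$ be a set of at most $t$ vertices. For $0\le i\le a-2$ set $S_{i+1}(u)=\bigcup_{v\in X}S_i(v)$, which has size at most $t^{i+1}$. The sets $S_i(v)$ with $v\in X$ and $0\le i\le a-1$ cover at most $t+t^2+\dots+t^a<N$ elements. Let $S_0(u)$ consist of one element that they miss. Then $u$ is a dominator of $X$.
\end{proof}

\end{document}
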